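\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\CH{{\rm CH}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\cal T}}
\def\O{{\cal O}}
\def\Ga{\Gamma}
\def\k{\kappa}
\def\ov{\overline}

\title{$R$-equivalence on conic bundles\\ and extensions of coprime degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
\noindent We construct a geometrically rational surface over $\Q(s)$
with two rational points that are not $R$-equivalent, but become so
over an extension of degree $2$ and over an extension of degree $9$.
The universal torsor through these points is rational over both
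extensions, yet it is not retract rational over the ground field.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero, and let $X$ be a smooth,
projective, geometrically rational surface over $k$. Two $k$-points
of $X$ are {\em $R$-equivalent} if they can be joined by a chain of
$k$-morphisms $\P^1_k\to X$. Suppose that two $k$-points become
$R$-equivalent over each of two finite extensions of coprime degrees.
Taking norms shows that they are rationally equivalent over $k$.
Are they $R$-equivalent over $k$? We show that in general they are not.

The question belongs to the theory of descent. Colliot-Th\'el\`ene and
Sansuc \cite[\S2.8]{CS87} considered the hypothesis that every
universal torsor over $X$ with a $k$-point is stably $k$-rational.
It implies that the map $X(k)/R\to\CH_0(X)$ is injective
\cite[Prop. 2.8.12]{CS87}, and injectivity implies a positive
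answer to our question. The hypothesis and the injectivity statement are
now known to be false, but the known counterexamples leave this last,
weakest consequence open.

\begin{theo} \label{one}
Let $k$ be a finitely generated transcendental extension of $\Q$,
or the function field of a variety of dimension at least $2$ over any
field of characteristic zero. There exist a smooth projective conic
bundle surface $X\to\P^1_k$ with eight degenerate geometric fibres,
points $O,Q\in X(k)$, and field extensions $k_2$ and $k_9$ of $k$,
of degrees $2$ and $9$, with the following properties.

{\rm (i)} The points $O$ and $Q$ are $R$-equivalent over $k_2$ and
over $k_9$.

{\rm (ii)} They are not $R$-equivalent over $k$.

{\rm (iii)} The universal torsor $\T\to X$ with trivial fibre at $O$
is rational over $k_2$ and over $k_9$, but is not retract rational
over $k$.
\end{theo}

Thus one can take $k=\Q(s)$ or $k=\C(s,t)$. The surface is given by the
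explicit equation (\ref{X}). No such example exists among smooth
projective curves.

The hypothesis of Colliot-Th\'el\`ene and Sansuc holds for conic bundles
with four degenerate fibres, by a theorem of Colliot-Th\'el\`ene and
Skorobogatov \cite{CTSk}, and for quartic del Pezzo surfaces, by a theorem
of Tschinkel and Zhang; see \cite[\S1]{STZ}. Cao \cite{Cao} studied the
obstruction to it given by the third unramified cohomology group of the
torsor. Counterexamples were found recently by Scavia, Tschinkel and
Zhang \cite{STZ}, whose work is the closest to ours. They exhibit
unramified classes and zero-cycles of order $2$ on compactified
universal torsors, and use valuations to produce points that are
rationally equivalent but not $R$-equivalent. These obstructions all
survive any extension of odd degree. Among rationally connected varieties
that are not geometrically rational, the analogue of (i) and (ii) occurs
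on a complex sevenfold of Fiammengo and L\"uders \cite[Thm. 1.6]{FL},
regarded over its own function field; they also report an example of
Ottem. For the existence of a rational point, as opposed to
$R$-equivalence, the failure of descent from extensions of coprime degrees
goes back to Colliot-Th\'el\`ene and Coray \cite{CC}.

It follows from Theorem \ref{one} that the irrationality of a universal
torsor can escape every invariant coming from its zero-cycles.

\begin{cor} \label{co}
Let $\T^c$ be a smooth projective compactification of the torsor $\T$
of Theorem \ref{one}. For every field $K$ containing $k$ the degree map
$\CH_0(\T^c_K)\to\Z$ is an isomorphism, and all unramified cohomology
of $\T^c_K$ is constant. Nevertheless, $\T^c(k)/R$ has more than one
element.
\end{cor}

Over a larger field, infinitely many $R$-equivalence classes collapse
in the same way, see Proposition \ref{inf}. We do not obtain an example
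over a number field. Nor do we decide whether a geometrically rational
surface with a rational point and a stably permutation Picard module is
stably rational: our surface has non-constant Brauer classes.

In \S2 we prove that rational functions satisfying two norm conditions
have constant reduction. In \S3 we construct $X$ and prove the results
stated above.

We take from \cite[\S\S3--4]{STZ} the shape of the equation of $X$, the
use of two independent ramified square classes together with Gauss
valuations, and the device of doubling a point on an elliptic bisection.
The obstruction there is a smooth curve of genus $1$ over the residue
field. We replace it by the curve $y^2=w(w^3-a)$ over an imperfect field
of characteristic $3$, which is not unirational but becomes rational
when $a$ is made a cube. The polynomial $w^3-a$ has lifts to
characteristic zero with different discriminants, and we use
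these discriminants as the two square classes. Four of the eight
degenerate fibres then split over an extension of odd degree.
Inseparability in a special fibre is also used, in a different way, in
\cite[Thm. 1.3]{FL} to separate $R$-equivalence from rational equivalence.

\section{Rational functions over a valued field} \label{S2}

Let $F$ be a field with a valuation $v:F^*\to\R$. We write $\O$ for
the valuation ring, $\Ga$ for the value group and $\k$ for the residue
field. Each point of $\P^1(F)$ has a reduction in $\P^1(\k)$.

For $r\in\R$ let $v_r$ be the Gauss valuation of $F(T)$ defined by
$$v_r\Big(\sum_j c_jT^j\Big)=\min_j\big(v(c_j)+jr\big).$$
Its value group is $\Ga_r=\Ga+\Z r$, so every element of $F(T)^*$ is
the product of a monomial $cT^j$, where $c\in F^*$ and $j\in\Z$, and a
unit. If $r$ has infinite order in $\R/\Ga$, the residue field of $v_r$
is $\k$. If $r$ has finite order $e$, choose $\pi\in F$ with $v(\pi)=er$.
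The residue field is then the rational function field $\k(y)$, where $y$
is the residue of $T^e/\pi$, and the residue of a monomial of value zero
lies in $\k^*y^\Z$. For $g\in F(T)^*$ the function $r\mapsto v_r(g)$ is
continuous.

\begin{lem} \label{path}
Let $f\in F(T)$ be such that $f(0)$ and $f(\infty)$ have different
reductions in $\P^1(\k)$. Then there is an $r\in\R$ such that $v_r(f)=0$
and the residue of $f$ does not belong to $\k$.
\end{lem}
{\em Proof.} Suppose not. Then for each $r$ the reduction of $f$ with
respect to $v_r$ is a point $\xi(r)\in\P^1(\k)$. It is the residue of
$c\in\O$ exactly when $v_r(f-c)>0$, and it is $\infty$ exactly when
$v_r(f)<0$. These conditions are open in $r$, so $\xi$ is constant.

If $f(0)\in\O$, then $v_r(f-f(0))$ tends to $+\infty$ with $r$, so
$\xi(r)$ is the reduction of $f(0)$ for large $r$. If $f(0)\notin\O$,
we reach the same conclusion by considering $1/f$. Letting $r$ tend to
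$-\infty$ we find in the same way that $\xi(r)$ is the reduction of
$f(\infty)$. This is a contradiction. $\Box$

\medskip

The next lemma is an instance of the classical fact that a curve whose
genus drops under an inseparable extension has few points. The use of
a derivation in such questions is standard, see \cite{V}.

\begin{lem} \label{cusp}
Let $\k$ be a field of characteristic $3$, and let $a\in\k$ be an element
that is not a cube. Let $\phi\in\k(y)$ be such that
$$\phi(\phi^3-a)=cy^j\psi^2$$
for some $c\in\k^*$, $j\in\Z$ and $\psi\in\k(y)^*$. Then $\phi\in\k$.
\end{lem}
{\em Proof.} Substituting $y^2$ for $y$ we can assume that $j=0$.
Write $\phi=p/q$, where $p,q\in\k[y]$ are coprime. Then
$p(p^3-aq^3)=c(\psi q^2)^2$. The two factors on the left are coprime,
hence
$$p^3-aq^3=c'h^2$$
for some $c'\in\k^*$ and some non-zero $h\in\k[y]$. The polynomials $h$
and $q$ are coprime. As $a$ is not a cube, $\k$ has a derivation
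$\partial$ with $\partial a=1$. Extend it to $\k[y]$ by $\partial y=0$.
It kills cubes, so
$$-q^3=h\,(h\,\partial c'+2c'\,\partial h).$$
Thus $h$ divides $q^3$, and is therefore constant. The last equation
now shows that $q$ is constant, and the one before it that $p$ is
constant. $\Box$

\medskip

Our version of \cite[Prop. 3.1]{STZ} is as follows. Since
Lemma \ref{cusp} has no analogue over a perfect field, we have to work
with the residue field of $v_r$ itself, without passing to an algebraic
closure of $F$.

\begin{prop} \label{red}
Assume that $\k$ has characteristic $3$ and that $a\in\k$ is not a cube.
Let $g_1,g_2\in\O[w]$ be polynomials that both reduce to $w(w^3-a)$.
Let $d_1,d_2\in F^*$ be such that $v(d_1)$ and $v(d_2)$ are linearly
independent in $\Ga/2\Ga$. Let $f\in F(T)$ satisfy
$$g_i(f)=c_i(U_i^2-d_iV_i^2),\quad i=1,2,$$
where $c_i\in F^*$ and $U_i,V_i\in F(T)$. Then $f(0)$ and $f(\infty)$
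have the same reduction in $\P^1(\k)$.
\end{prop}
{\em Proof.} Otherwise Lemma \ref{path} gives an $r$ such that $v_r$
has residue field $\k(y)$ and $f$ is a unit with non-constant residue
$\phi\in\k(y)$. Then $g_1(f)$ and $g_2(f)$ are units with residue
$\phi(\phi^3-a)$.

The kernel of $\Ga/2\Ga\to\Ga_r/2\Ga_r$ is isomorphic to the $2$-torsion
subgroup of the cyclic group $\Ga_r/\Ga$, so it has order at most $2$.
Hence $v(d_i)\notin2\Ga_r$ for some $i$. For this $i$ the terms $c_iU_i^2$
and $-c_id_iV_i^2$ have different values. One of them is thus a unit
with residue $\phi(\phi^3-a)$. Write it as $cH^2$, where $c\in F^*$, and
write $H=MH_0$, where $M$ is a monomial and $H_0$ is a unit.
Then $cM^2$ is a monomial of value zero, so its residue lies in $\k^*y^\Z$.
We conclude that $\phi(\phi^3-a)\in\k^*y^\Z\k(y)^{*2}$, contrary to
Lemma \ref{cusp}. $\Box$

\section{A conic bundle with eight degenerate fibres} \label{S3}

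Let $k$ be as in Theorem \ref{one}. We shall use only the following
property of $k$.

\begin{lem} \label{val}
There exist a valuation $v:k^*\to\R$ with $v(3)=1$, with value group
$\Ga$, and elements $b,c\in k^*$ whose values $\beta=v(b)$ and
$\gamma=v(c)$ are linearly independent in $\Ga/2\Ga$ and satisfy
\begin{equation}
0<2\beta<\gamma\leq1,\qquad \beta\notin3\Ga. \label{ineq}
\end{equation}
\end{lem}
{\em Proof.} The field $k$ is a finite extension of a rational function
field $k_0(s_1,\ldots,s_l)$, where either $k_0=\Q$ and $l\geq1$, or
$l\geq2$. Extend the $3$-adic valuation of $\Q$ to a valuation of $k_0$
with values in $\Q$, using the Gauss valuation with $r=0$ on a
transcendence basis. Give $s_1,\ldots,s_l$ real values which together
with $1$ are linearly independent over $\Q$, and extend the resulting
valuation to $k$. In the first case $\Ga\simeq\Z^{l+1}$, and in the second
case $\Ga/(\Ga\cap\Q)\simeq\Z^l$. So there is a surjection $\Ga\to\Z^2$.
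In particular $\Ga$ is not cyclic, hence every coset of $6\Ga$ is dense
in $\R$. Take $\beta\in\Ga\cap(0,1/2)$ and $\gamma\in\Ga\cap(2\beta,1]$
with images congruent modulo $6$ to $(1,0)$ and $(0,1)$, respectively.
$\Box$

\medskip

For $k=\Q(s)$ one can take $b=s$ and $c=3$, with $v(s)$ any irrational
number between $0$ and $1/2$.

Put $P_2(w)=w^3+cw-b$ and
$$d_2=-4c-\frac{27b^2}{c^2},\qquad m=\frac{2b}{b^2-d_2},\qquad
n=\frac{b^2+d_2}{b^2-d_2}.$$
The discriminant of $P_2$ is $c^2d_2$, and $n^2=1+d_2m^2$. From
(\ref{ineq}) we get $v(d_2)=\gamma$, $v(m)=-\beta$ and $v(n-1)>0$.
Define
$$q(w)=1+mw^2,\qquad G_2(w)=(w+d_2/b)P_2(w),\qquad
G_1(w)=G_2(w)+d_2q(w)^2.$$
Expanding, we find
\begin{equation}
\begin{array}{l}
G_2(w)=w^4+Bw^3+cw^2+Dw-d_2,\\[2pt]
G_1(w)=wP_1(w),\qquad P_1(w)=n^2w^3+Bw^2+Cw+D,
\end{array} \label{G}
\end{equation}
where $B=d_2/b$, $C=c+2d_2m$ and $D=cd_2/b-b$. Write $\mu=\gamma-\beta$.
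Then
\begin{equation}
\beta<\mu<1,\qquad v(B)=v(C)=\mu,\qquad v(D+b)>v(D)=\beta. \label{BCD}
\end{equation}
Let $d_1$ be the discriminant of $P_1$.

\begin{lem} \label{poly}
{\rm (i)} We have $v(d_1)=3\mu$. In particular, $v(d_1)$ and $v(d_2)$ are
linearly independent in $\Ga/2\Ga$.

{\rm (ii)} The cubics $P_1$ and $P_2$ are irreducible over $k$, and
$G_1G_2$ is a separable polynomial of degree $8$.
\end{lem}
{\em Proof.} (i) The five terms of
$$d_1=B^2C^2-4n^2C^3-4B^3D-27n^4D^2+18n^2BCD$$
have values $4\mu$, $3\mu$, $3\mu+\beta$, $3+2\beta$ and $2+2\mu+\beta$.
The second of these is strictly smaller than the others. The classes
of $v(d_1)$ and $v(d_2)$ modulo $2\Ga$ are therefore $\gamma+\beta$ and
$\gamma$.

(ii) Extend $v$ to an algebraic closure of $k$. The Newton polygons show
that all roots of $P_1$ and $P_2$ have value $\beta/3\notin\Ga$, so these
cubics are irreducible. Hence $G_1$ and $G_2$ are separable quartics.
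A common root of $G_1$ and $G_2$ is a root of $q$, and so has value
$\beta/2$. No root of $G_1$ has this value. $\Box$

\medskip

Let $X\to\P^1_k$ be the conic bundle given in $\P^2_k\times\A^1_k$ by
\begin{equation}
z^2=G_1(w)x^2-d_1d_2\,G_2(w)y^2, \label{X}
\end{equation}
and extended over $w=\infty$ by the change of variables $t=1/w$,
$z'=t^2z$. By Lemma \ref{poly} (ii), $X$ is a smooth, projective,
geometrically rational surface whose degenerate fibres lie over the eight
roots of $G_1G_2$. The polynomial $q$ vanishes at none of these roots.
Since $G_1-G_2=d_2q^2$, the fibre over a root $\theta$ is
\begin{equation}
\begin{array}{ll}
z^2=d_1\big(d_2q(\theta)y\big)^2&\quad\text{if } G_1(\theta)=0,\\[2pt]
z^2=d_2\big(q(\theta)x\big)^2&\quad\text{if } G_2(\theta)=0.
\end{array} \label{fibres}
\end{equation}

Let $E\subset X$ be the curve $y=0$. Setting $x=1$ we can write it as
$z^2=G_1(w)$, or as
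\begin{equation}
z'^2=n^2+Bt+Ct^2+Dt^3. \label{E}
\end{equation}
This is an elliptic curve whose origin $O$ is the point $w=z=0$.
Let $M_0\in E(k)$ be the point $(t,z')=(0,n)$, and let $Q=-2M_0$.
The tangent to (\ref{E}) at $M_0$ is $z'=n+Bt/(2n)$, so
\begin{equation}
w(Q)=\frac{4n^2D}{B^2-4n^2C},\qquad v(w(Q))=\beta-\mu<0. \label{Q}
\end{equation}

\begin{lem} \label{double}
Let $K$ be a field containing $k$, and let $M\in E(K)$ lie on a smooth
fibre of $X\to\P^1_k$. Then $[-2M]=[O]$ in $\CH_0(X_K)$. In particular,
$[Q]=[O]$ in $\CH_0(X)$.
\end{lem}
{\em Proof.} On $E_K$ we have $[M]+[-M]=2[O]$ and $2[M]+[-2M]=3[O]$.
The points $M$ and $-M$ lie on the same fibre, which is isomorphic to
$\P^1_K$. Hence $[M]=[-M]$ on $X_K$, and the assertion follows. $\Box$

\medskip

\noindent{\em Proof of Theorem} \ref{one}. Let $\T\to X$ be the universal
torsor with trivial fibre at $O$. Choose a smooth projective
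compactification $\T^c$ such that $\T\to X$ extends to a morphism
$\T^c\to X$. We use three known results, valid over any field of
characteristic zero.

\smallskip

(a) The fibres of a torsor under a torus at two rationally equivalent
rational points of a smooth projective variety are isomorphic
\cite[Prop. 12]{CS77}.

(b) Over a relatively minimal conic bundle surface with base $\P^1$ and
four degenerate geometric fibres, every universal torsor with a rational
point is a rational variety \cite[Thm. 1]{CTSk}.

(c) Any two rational points of a smooth projective retract rational
variety are $R$-equivalent \cite[Thm. 2.3.6]{AM}.

\smallskip

Choose a root $\theta_i$ of $P_i$, for $i=1,2$, and put
$$k_2=k(\sqrt{d_2}),\qquad k_9=k(\theta_1,\theta_2).$$
By Lemma \ref{poly} (i) none of $d_1$, $d_2$, $d_1d_2$ is a square in $k$.
Thus $[k_2:k]=2$. The cubic extensions $k(\theta_1)$ and $k(\theta_2)$
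have different discriminants modulo squares, so $P_2$ has no root in
$k(\theta_1)$. Hence $[k_9:k]=9$.

\begin{prop} \label{rat}
The variety $\T$ is rational over $k_2$ and over $k_9$.
\end{prop}
{\em Proof.} Let $L$ be one of these two fields. By (\ref{fibres}), the
fibre of $X_L$ over a closed point where $G_i$ vanishes is reducible
exactly when $d_i$ is a square in the residue field of that point.

For $L=k_2$ this holds at all zeros of $G_2$. It holds at no zero of
$G_1$, because $d_1$ is not a square in $k_2$ and these zeros have degrees
$1$ and $3$ over $k_2$.

For $L=k_9$ neither $d_1$ nor $d_2$ is a square in $L$. So the fibres over
the four $L$-points $0$, $\theta_1$, $-d_2/b$, $\theta_2$ are irreducible.
The discriminant of $P_i$ is $d_i$ up to a square, so each of the two
other roots of $P_i$ generates $L(\sqrt{d_i})$ over $L$. The corresponding
fibre is reducible.

In both cases, contracting one component of each reducible fibre gives a
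birational morphism $X_L\to X'$, where $X'$ is a relatively minimal conic
bundle with four degenerate geometric fibres. The Galois module
$\Pic(\ov X)$ over $L$ is the direct sum of $\Pic(\ov{X'})$ and a
permutation module. Accordingly, $\T_L$ is the fibred product over $X_L$
of a torsor under a quasi-trivial torus and the pullback of $\T'$, where
$\T'\to X'$ is the universal torsor with trivial fibre at the image of
$O$. The first factor is generically trivial by Hilbert's theorem 90.
Hence $\T_L$ is birationally equivalent to the product of $\T'$ and
an affine space, and $\T'$ is rational by (b). $\Box$

\medskip

To separate $O$ from $Q$ we enlarge the ground field. Let $F=k(\lambda)$,
where $\lambda$ is an independent variable, with the Gauss valuation
such that $v(\lambda)=\beta/3$. By (\ref{ineq}) its value group contains
$\Ga$ with index $3$, so $v(d_1)$ and $v(d_2)$ are still linearly
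independent modulo $2$. Its residue field $\k$ is the field of rational
functions, over the residue field of $k$, in the residue $a$ of
$b/\lambda^3$. In particular, $\k$ has characteristic $3$ and $a$ is not a
cube in $\k$. By (\ref{ineq}), (\ref{G}) and (\ref{BCD}) the polynomials
$$g_i(w)=\lambda^{-4}G_i(\lambda w),\quad i=1,2,$$
have integral coefficients and reduce to $w(w^3-a)$.

\begin{prop} \label{inv}
The map $\rho:X(F)\to\P^1(\k)$ sending $M$ to the reduction of
$w(M)/\lambda$ is constant on $R$-equivalence classes.
\end{prop}
{\em Proof.} Consider an $F$-morphism $\P^1_F\to X_F$. We must show that
$\rho$ takes the same value at the images of $0$ and $\infty$. This is
clear if the image lies in a fibre. Otherwise the morphism gives a
non-constant $w\in F(T)$ and a non-zero solution $(x,y,z)\in F(T)^3$ of
(\ref{X}).

Let $p\in F[T]$ be a monic irreducible polynomial at which $G_2(w)$ has odd
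order. Since $G_2$ has degree $4$, the function $w$ has no pole at $p$,
and its value there is a root $\theta$ of $G_2$. Thus $G_1(w)$ is a unit
at $p$ with value $d_2q(\theta)^2$. If $d_2$ is not a square in
$F[T]/(p)$, then $z^2-G_1(w)x^2$ is non-zero and of even order at $p$
unless $x=z=0$, and (\ref{X}) has no non-zero solution. So $d_2$ is a
square in $F[T]/(p)$. The same argument, applied to
$z^2+d_1d_2G_2(w)y^2$, shows that $d_1$ is a square in $F[T]/(p)$ whenever
$G_1(w)$ has odd order at $p$.

The element $d_i$ is not a square in $F$. If it is a square in $F[T]/(p)$,
then $p$ is the product of two conjugate monic polynomials over
$F(\sqrt{d_i})$, and so is a norm from $F(\sqrt{d_i})(T)$. Squares are
norms too. Factoring $G_i(w)$ we see that it is a constant multiple
of a norm. The same is true of $g_i(f)$, where $f=w/\lambda$.
Proposition \ref{red} now applies to $f$. $\Box$

\bigskip

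\noindent{\em End of proof of Theorem} \ref{one}. We have $\rho(O)=0$,
whereas $\rho(Q)=\infty$ by (\ref{Q}). By Proposition \ref{inv} these
points are not $R$-equivalent over $F$, and hence not over $k$. This
gives (ii).

By Lemma \ref{double} and (a), both $O$ and $Q$ lift to $k$-points of $\T$.
By Proposition \ref{rat} and (c), the lifts are $R$-equivalent on $\T^c$
over $k_2$ and over $k_9$. Projecting to $X$ we obtain (i). By (ii) the
lifts are not $R$-equivalent on $\T^c$ over $k$, so (c) shows that $\T$
is not retract rational. Together with Proposition \ref{rat} this
gives (iii). $\Box$

\medskip

\noindent{\em Proof of Corollary} \ref{co}. The assertions do not depend on
the choice of $\T^c$, and we have just proved the last one. The algebra
$K\otimes_kk_2$ has a field factor of degree at most $2$ over $K$, and
$K\otimes_kk_9$ has a field factor of odd degree. Over each of these
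fields $\T^c$ is rational. By restriction and norm, the kernel of the degree
map on $\CH_0(\T^c_K)$ is killed by $2$ and by an odd integer, so it is zero.
The degree map is surjective because $\T(k)\not=\emptyset$. The statement
on unramified cohomology follows by \cite[Thm. 2.11]{M}. $\Box$

\begin{prop} \label{inf}
There exist a field $K$ containing $k$ and an infinite set of pairwise
$R$-inequivalent points of $X(K)$, all of which become $R$-equivalent to
$O$ over one quadratic extension of $K$ and over one extension of $K$ of
odd degree.
\end{prop}
{\em Proof.} Let $K$ be a strict henselisation of $F$. It has the same
value group as $F$, and its residue field is a separable closure $\k_s$ of
$\k$, in which $a$ is not a cube. So the proof of Proposition \ref{inv}
applies over $K$.

In the coordinate $\tau=\lambda t$ equation (\ref{E}) becomes
$z'^2=h(\tau)$, where the cubic $h$ has integral coefficients and reduces
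to $1-a\tau^3$. Let $\tau_0$ be any element of the valuation ring of $K$.
Then $h(\tau_0)$ is a unit, hence a square, and we obtain a point
$M\in E(K)$ with $\tau(M)=\tau_0$. It lies on a smooth fibre, since
$\rho(M)$ is not a zero of $w(w^3-a)$. The derivative of $h$ reduces to
zero, and hence so does the slope of the tangent $z'=\ell(\tau)$ at $M$.
The cubic $h-\ell^2$ therefore has a unit leading coefficient, and its
coefficient of $\tau^2$ reduces to zero. Its roots are $\tau_0$, $\tau_0$
and $\tau(-2M)$. Thus $\tau(-2M)$ has the same residue as $-2\tau_0$, which
in characteristic $3$ is the residue of $\tau_0$.

It follows that $\rho$ takes infinitely many values on the points $-2M$.
By Lemma \ref{double} and (a) they all lift to $\T(K)$. By
Proposition \ref{rat} and (c) they become $R$-equivalent to $O$ over
$K(\sqrt{d_2})$ and over any field factor of $K\otimes_kk_9$, and one
such factor has odd degree. $\Box$

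\begin{thebibliography}{99}

\bibitem{AM} A. Asok and F. Morel. Smooth varieties up to
$\A^1$-homotopy and algebraic $h$-cobordisms.
{\em Adv. Math.} {\bf 227} (2011) 1990--2058.

\bibitem{Cao} Y. Cao. Troisi\`eme groupe de cohomologie non ramifi\'ee des
torseurs universels sur les surfaces rationnelles.
{\em \'Epijournal G\'eom. Alg\'ebrique} {\bf 2} (2018).

\bibitem{CC} J.-L. Colliot-Th\'el\`ene et D. Coray. L'\'equivalence
rationnelle sur les points ferm\'es des surfaces rationnelles fibr\'ees
en coniques. {\em Compositio Math.} {\bf 39} (1979) 301--332.

\bibitem{CS77} J.-L. Colliot-Th\'el\`ene et J.-J. Sansuc.
La $R$-\'equivalence sur les tores.
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 10} (1977) 175--229.

\bibitem{CS87} J.-L. Colliot-Th\'el\`ene et J.-J. Sansuc. La descente sur
les vari\'et\'es rationnelles, II.
{\em Duke Math. J.} {\bf 54} (1987) 375--492.

\bibitem{CTSk} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov.
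$R$-equivalence on conic bundles of degree $4$.
{\em Duke Math. J.} {\bf 54} (1987) 671--677.

\bibitem{FL} E. Fiammengo and M. L\"uders. Stably $\A^1$-connected
varieties that are not $\A^1$-connected. arXiv:2612.25123.

\bibitem{M} A. Merkurjev. Unramified elements in cycle modules.
{\em J. London Math. Soc.} {\bf 78} (2008) 51--64.

\bibitem{STZ} F. Scavia, Yu. Tschinkel and Z. Zhang. Stably irrational
universal torsors over geometrically rational surfaces. arXiv:2612.51127.

\bibitem{V} J.F. Voloch. A Diophantine problem on algebraic curves over
function fields of positive characteristic.
{\em Bull. Soc. Math. France} {\bf 119} (1991) 121--126.

\end{thebibliography}

\end{document}
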